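\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ell}{\mathrm L}
\newcommand{\X}{\mathrm X}
\newcommand{\Y}{\mathrm Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\title[Precompactness and infinite product sets]{Precompactness over an invariant mean and infinite product sets in dense subsets of groups}
\author{Claude}
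\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the countable amenable groups in which every set of positive upper density along a left F\o lner sequence contains a product $B_1\cdots B_k$ of $k$ infinite sets. For each $k\ge2$ these are exactly the infinite groups whose FC-centre has finite index, and in such a group one sequence $B_1,B_2,\dots$ works for all $k$ at once. This settles the one-sided form of a problem of Kra, Moreira, Richter and Robertson and extends the recent theorems of Li--Su and Ackelsberg--Jamneshan--Shalom beyond abelian groups. The main tool is a Fubini theorem for iterated ergodic means. It rests on a precompactness criterion in lattice-normed spaces, phrased using a notion of Haase and Kreidler, and needs no countability assumption.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os conjectured that every set of natural numbers of positive density contains a sum $B+C$ of two infinite sets. This was proved by Moreira, Richter and Robertson \cite{MRR}, who also obtained a product $BC$ in each subset of a countable amenable group that has positive density along a \emph{two-sided} F\o lner sequence. Kra, Moreira, Richter and Robertson \cite{KMRR1} then used Host--Kra structure theory to find sums $B_1+\dots+B_k$ with any number of summands in dense subsets of $\N$. Hern\'andez, Kousek and Radi\'c \cite{HKR} showed that one sequence of summands can serve for all $k$.

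Very recently the $k$-fold theorem was extended to all countable abelian groups, independently by Li and Su \cite{LS} and by Ackelsberg, Jamneshan and Shalom \cite{AJS}. See also \cite{MP} for a model-theoretic approach to infinite sumsets. For non-abelian groups the problem has two forms, according to whether density is measured along two-sided F\o lner sequences \cite[Question 8.6]{KMRR1} or along one-sided ones (cf.\ \cite[Question 5.20]{KMRR2}). Both are raised again in the introduction of \cite{AJS}.

Our aim is to solve the one-sided problem. Recall that the \textbf{FC-centre} of a group $G$ is the subgroup $\Delta(G)$ of elements with finitely many conjugates, and that $G$ is an \textbf{FC-group} if $\Delta(G)=G$. Infinite direct sums of finite non-abelian groups and infinite extraspecial groups are FC-groups without abelian subgroups of finite index. We prove the following (Theorem \ref{t.main}).

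\begin{quote}\itshape
Let $G$ be a countably infinite amenable group. If $\Delta(G)$ has finite index, then for every $A\subseteq G$ of positive upper density along a left F\o lner sequence there are infinite sets $B_1,B_2,\dots$ with $B_1\cdots B_k\subseteq A$ for all $k$. If $\Delta(G)$ has infinite index, then some set of density one along a left F\o lner sequence contains no product of two infinite sets.
\end{quote}

The positive half holds for uncountable groups too, with invariant means in place of F\o lner sequences. It also answers the two-sided question for all groups with $[G:\Delta(G)]<\infty$. We do not settle the two-sided question for other groups; see Remark \ref{r.open}.

\medskip
We proceed as follows. In Section \ref{s.pre} we regard bounded Hilbert space valued functions on $G$ as elements of a lattice-normed space over the $\Ell^\infty$-algebra of an invariant mean. We give a criterion for their invariant parts to be uniformly totally order-bounded, which for an ergodic mean forces these parts to be constant (Proposition \ref{p.pre}). In Section \ref{s.cor} the criterion is verified for a class of multiple ergodic sequences of FC-groups. Section \ref{s.fub} contains the central result: for functions built from subproducts of $x_1\cdots x_k$, an iterated ergodic mean does not depend on the order of the variables (Theorem \ref{t.fub}). Product sets are constructed in Section \ref{s.prod}, where the converse is proved as well. Standard facts are collected in Appendix \ref{s.app}.

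\medskip
Some comments on the origin of the ideas are in order. Uniform total order-boundedness is due to Haase and Kreidler \cite{HK}. Section \ref{s.pre} is phrased using this notion, and its argument resembles theirs in approximating by submodules of finite rank and discarding a weakly mixing remainder. Our base algebra is that of a mean on $\beta G$, and their framework is free of separability assumptions.

The passage to a nearly optimal extension in Section \ref{s.cor} is Austin's satedness argument \cite{Aus1,Aus2}. For $G=\Z$, Theorem \ref{t.cor} is a form of Tao's norm convergence theorem \cite{Tao}, and Corollary \ref{c.cor} is close to the weighted ergodic theorems of \cite{HoK,FH}. The role of FC-groups in comparing left and right invariance goes back to Paterson \cite{Pat}. The Cauchy--Schwarz steps in Section \ref{s.fub} are those of Gowers' box norm, and the selection argument in Section \ref{s.prod} is in the spirit of Bergelson's intersectivity lemma \cite{Ber}, as used in \cite{MRR}.

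Sets of left density one that avoid related product patterns were found by Charamaras and Mountakis \cite{CM}, and our converse is an elementary construction of the same kind. The principal contributions here are the Fubini theorem and the resulting $k$-fold theorem for non-abelian groups, which reaches exactly as far as that obstruction allows.

\section{Precompactness over an Invariant Mean}\label{s.pre}

Throughout this section $G$ is a group and $m$ is a left-invariant mean on $G$. We write $m_x\,a(x)$ for $m(a)$, and we view $m$ also as a Radon probability measure on $\beta G$.

For a Hilbert space $H$, let $\Ell^2(m;H)$ be the Hausdorff completion of $\ell^\infty(G;H)$ under the inner product $m_x\ip{\xi(x)}{\eta(x)}$. For $H=\mathbb C$ this is $\Ell^2(m):=\Ell^2(\beta G,m)$. The map sending $\xi$ to $x\mapsto\|\xi(x)\|$ is $1$-Lipschitz, so it extends to a map
\[
|\cdot|\colon\Ell^2(m;H)\to\Ell^2(m).
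\]
The vectors $\xi$ with $|\xi|\in\Ell^\infty(m)$ form a lattice-normed space over the Stone algebra $\Ell^\infty(m)$ in the sense of \cite{HK}.

The left shifts $(\lambda_g\xi)(x):=\xi(g^{-1}x)$ are unitary and satisfy $|\lambda_g\xi|=\lambda_g|\xi|$. Let $P$ be the orthogonal projection onto their common fixed space. We identify $H$ with the constant functions. The projection of $\xi\in\ell^\infty(G;H)$ onto $H$ is its weak mean $m(\xi)$. By \eqref{e.weak},
\begin{equation}\label{e.norms}
\|P\xi\|^2=m_h m_s\ip{\xi(s)}{\xi(hs)},\qquad
\|m(\xi)\|^2=m_s m_t\ip{\xi(s)}{\xi(t)}.
\end{equation}

\begin{definition}
A vector $\xi\in\Ell^2(m;H)$ is \textbf{regular} if $P\xi\in H$. The mean $m$ is \textbf{ergodic} if every vector in $\Ell^2(m)$ is regular.
\end{definition}

The regular vectors form a closed subspace, and $P\xi=m(\xi)$ for regular $\xi\in\ell^\infty(G;H)$. A bounded operator between Hilbert spaces, applied pointwise, commutes with $P$ by \eqref{e.met}, and so it preserves regularity. Also by \eqref{e.met}, $|\xi|\le c\one$ implies $|P\xi|\le c\one$.

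In infinite dimensions, ergodicity alone does not make fixed vectors constant.

\begin{example}
Let $G=\Z$, let $(\delta_n)_{n\ge0}$ be orthonormal and put $\xi(x):=\delta_{\lfloor\sqrt{|x|}\rfloor}$. For every invariant mean we have $P\xi=\xi$ and $|\xi|=\one$, but $m(\xi)=0$.
\end{example}

What is missing is precompactness. We use \cite[Definition 2.1]{HK}, with the additional requirement that the finite nets consist of constants.

\begin{definition}
A set $Z\subseteq\Ell^2(m;H)$ is \textbf{uniformly totally order-bounded over $H$} if for each $\eps>0$ there is a finite set $F\subseteq H$ such that
\[
\inf_{y\in F}|\xi-y|\le\eps\one\qquad(\xi\in Z).
\]
\end{definition}

\begin{lemma}\label{l.const}
Let $m$ be ergodic and let $Z$ be a set of fixed vectors which is uniformly totally order-bounded over $H$. Then $Z\subseteq H$.
\end{lemma}

\begin{proof}
For $\xi\in Z$ and $y\in H$ the function $|\xi-y|$ is fixed by the shifts, so it equals the constant $\|\xi-y\|$. Hence $\xi$ has distance at most $\eps$ from $H$ for every $\eps>0$.
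\end{proof}

The next result shows that the required precompactness can be read off from the tensor square.

\begin{proposition}\label{p.pre}
Let $\xi\in\ell^\infty(G;H)$ and suppose that $\xi\otimes\ol\xi\in\ell^\infty(G;H\otimes\ol H)$ is regular. Then
\[
\{P(a\xi)\mid a\in\ell^\infty(G),\ \|a\|_\infty\le1\}
\]
is uniformly totally order-bounded over $H$. If $m$ is ergodic, then $a\xi$ is regular for every $a\in\ell^\infty(G)$.
\end{proposition}

\begin{proof}
We may suppose that $\|\xi(x)\|\le1$ for all $x$. Fix $\eps>0$ and put $C:=P(\xi\otimes\ol\xi)\in H\otimes\ol H$. Since finite sums of elementary tensors are dense, there is an orthogonal projection $Q$ of finite rank such that $R:=\mathrm I-Q$ satisfies $\|(R\otimes\ol R)C\|\le\eps^2$. For $\zeta:=R\xi$ we have $P(\zeta\otimes\ol\zeta)=(R\otimes\ol R)C$.

Let $\|a\|_\infty\le1$ and let $A_\alpha$ be the F\o lner averages from \eqref{e.met}. By the Cauchy--Schwarz inequality,
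\begin{align*}
\|A_\alpha(a\zeta)(x)\|^2
&\le\frac1{|\Phi_\alpha|^2}\sum_{h,h'\in\Phi_\alpha}|\ip{\zeta(hx)}{\zeta(h'x)}|\\
&\le\Bigl(\frac1{|\Phi_\alpha|^2}\sum_{h,h'\in\Phi_\alpha}|\ip{\zeta(hx)}{\zeta(h'x)}|^2\Bigr)^{1/2}
=\|A_\alpha(\zeta\otimes\ol\zeta)(x)\|
\end{align*}
for all $x\in G$. Passing to the limit in $\Ell^1(m)$ gives
\[
|P(a\zeta)|^2\le|P(\zeta\otimes\ol\zeta)|\le\eps^2\one.
\]

As $QH$ is finite-dimensional, $P(aQ\xi)$ is a measurable function on $\beta G$ with values in the unit ball of $QH$. Let $F$ be a finite $\eps$-net of that ball (compare \cite[Proposition 2.5]{HK}). Then
\[
\inf_{y\in F}|P(a\xi)-y|\le|P(a\zeta)|+\inf_{y\in F}|P(aQ\xi)-y|\le2\eps\one.
\]
This proves the first assertion. The second follows from Lemma \ref{l.const}.
\end{proof}

\section{Corner Sequences}\label{s.cor}

In this section we produce functions to which Proposition \ref{p.pre} applies. Let $G$ be an FC-group and $m$ a left-invariant mean on $G$. Write $(\rho_g\xi)(x):=\xi(xg)$ for the right shifts.

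For $g\in G$ and $h$ in the finite conjugacy class of $g$, put
\[
C_{g,h}:=\{x\in G\mid xgx^{-1}=h\}.
\]
For fixed $g$ these sets partition $G$, and $hC_{g,h}=C_{g,h}$. Every function $\xi$ on $G$ satisfies
\begin{equation}\label{e.fc}
\xi(xg)=\sum_h\one_{C_{g,h}}(x)\,\xi(hx).
\end{equation}

\begin{lemma}\label{l.fc}
The mean $m$ is right-invariant. For every Hilbert space $H$, the left shifts and the right shifts have the same fixed space in $\Ell^2(m;H)$.
\end{lemma}

\begin{proof}
Since $hC_{g,h}=C_{g,h}$, the $h$-th summand in \eqref{e.fc} is a left shift of $\one_{C_{g,h}}\xi$. This gives right invariance. The identity $\rho_g=\sum_h\one_{C_{g,h}}\lambda_{h^{-1}}$ then extends to $\Ell^2(m;H)$, so left-fixed vectors are right-fixed. The converse follows by symmetry.
\end{proof}

By a \textbf{$d$-system} we mean a probability space $\X$ with actions $T_1,\dots,T_d$ of $G$ on $\Ell^\infty(\X)$ by integral-preserving $*$-automorphisms, such that $T_i^g$ commutes with $T_l^h$ whenever $i\ne l$. A $d$-system $\Y$ is an \textbf{extension} of $\X$ if we are given an integral-preserving unital $*$-homomorphism $\Ell^\infty(\X)\to\Ell^\infty(\Y)$ that intertwines the actions. We then regard $\Ell^2(\X)$ as a subspace of $\Ell^2(\Y)$.

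\begin{definition}
Let $\X$ be a $d$-system and $0\le j\le d$. For $x\in G$ put $V_j^x:=\mathrm I$ and
\[
V_i^x:=T_{i+1}^x\cdots T_j^x\quad(0\le i<j),\qquad
V_i^x:=(T_{j+1}^x\cdots T_i^x)^{-1}\quad(j<i\le d).
\]
A \textbf{corner sequence} is a function $\xi\colon G\to\Ell^2(\X)$ of the form
\[
\xi(x)=\prod_{i=0}^dV_i^xf_i,\qquad f_0,\dots,f_d\in\Ell^\infty(\X).
\]
\end{definition}

Note that $V_i$ is an action for $i<j$ and an anti-action for $i>j$. Sequences with factors of only one kind are those studied in \cite{Aus2}. We need both kinds at once, and this is where Lemma \ref{l.fc} enters.

\begin{theorem}\label{t.cor}
Every corner sequence is regular.
\end{theorem}

\begin{proof}
Fix $d$ and $j$. Suppose that $|f_i|\le1$ for all $i$ and that $f_i=\one$ for $i\notin[p,q]$, where $p\le j\le q$. We use induction on $q-p$, for all $d$-systems simultaneously. If $p=q$, then $\xi$ is constant.

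Otherwise choose $r\in\{p,q\}$ with $r\ne j$. Below, $i$ ranges over $\{p,\dots,q\}\setminus\{r\}$. Put $W_i^x:=(V_r^x)^{-1}V_i^x$. Explicitly,
\[
W_i^x=T_{i+1}^x\cdots T_q^x\quad\text{if }r=q,\qquad
W_i^x=(T_{p+1}^x\cdots T_i^x)^{-1}\quad\text{if }r=p.
\]

\smallskip\noindent
\emph{Step 1: The structured part.}
Let $\mathcal N(\X)$ be the closed span in $\Ell^2(\X)$ of all products $\prod_i\varphi_i$, where $\varphi_i\in\Ell^\infty(\X)$ is fixed by every $W_i^g$. These products span a unital $*$-algebra, so the orthogonal projection $N_\X$ onto $\mathcal N(\X)$ is a conditional expectation. For $f\in\Ell^2(\X)$ put
\[
\xi_f(x):=V_r^xf\cdot\prod_iV_i^xf_i.
\]
The map $f\mapsto\xi_f$ is a linear contraction. If $f=\prod_i\varphi_i$ as above, then $V_r^x\varphi_i=V_i^x\varphi_i$. Hence $\xi_f(x)=\prod_iV_i^x(f_i\varphi_i)$, which is regular by the induction hypothesis. So $\xi_f$ is regular for all $f\in\mathcal N(\X)$, and the same holds in every extension of $\X$.

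\smallskip\noindent
\emph{Step 2: A nearly optimal extension.}
Fix $\eps>0$. Choose an extension $\Y$ for which $\|N_\Y f_r\|_2^2$ is within $\eps^2$ of its supremum over all extensions. The number $\|P\xi-m(\xi)\|$ does not change on passing to $\Y$, so we may suppose that $\Y=\X$. Put $f:=f_r-N_\X f_r$. Then $|f|\le2$, and for every further extension $\widetilde\X$ we have $\mathcal N(\X)\subseteq\mathcal N(\widetilde\X)$ and therefore
\begin{equation}\label{e.sated}
\|N_{\widetilde\X}f\|_2^2=\|N_{\widetilde\X}f_r\|_2^2-\|N_\X f_r\|_2^2\le\eps^2.
\end{equation}
We shall show that $\eta:=P\xi_f$ satisfies $\|\eta\|^2\le2\eps$. By Step 1 this gives $\|P\xi-m(\xi)\|^2\le2\eps$, which proves the theorem.

\smallskip\noindent
\emph{Step 3: The remainder.}
Let $\widetilde\X$ be the probability space associated with the $C^*$-algebra $\ell^\infty(G;\Ell^\infty(\X))$ and the state $\zeta\mapsto m_x\int\zeta(x)$ (see Appendix \ref{s.app}). Then $\Ell^2(\widetilde\X)$ is a closed shift-invariant subspace of $\Ell^2(m;\Ell^2(\X))$. By \eqref{e.met}, $\eta$ belongs to $\Ell^\infty(\widetilde\X)$ and $\|\eta\|_\infty\le2$. By Lemma \ref{l.fc}, it is fixed by all $\lambda_g$ and all $\rho_g$.

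The shifts, the pointwise applications of the $T_l^g$, and the maps
\[
(\Theta_i\zeta)(x):=W_i^x\zeta(x)
\]
are state-preserving automorphisms of $\ell^\infty(G;\Ell^\infty(\X))$. Hence they act on $\Ell^\infty(\widetilde\X)$. Since $W_j^x=(V_r^x)^{-1}$, applying $\Theta_j$ gives
\begin{equation}\label{e.eta}
\|\eta\|^2=\int_{\widetilde\X}\xi_f\,\ol\eta
=\int_{\widetilde\X}f\cdot\Theta_j\ol\eta\cdot\prod_i\Theta_if_i.
\end{equation}

We make $\widetilde\X$ into a $d$-system by putting
\[
\widetilde T_q^g:=T_q^g\lambda_g\quad\text{if }r=q,\qquad
\widetilde T_{p+1}^g:=T_{p+1}^g\rho_g\quad\text{if }r=p,
\]
and $\widetilde T_l:=T_l$ for all other $l$. Via the constant functions this is an extension of $\X$. Let $\widetilde W_i$ be defined from the new actions. If $r=q$, then
\[
(\widetilde W_i^g\Theta_i\zeta)(x)=W_i^gW_i^{g^{-1}x}\zeta(g^{-1}x)=(\Theta_i\lambda_g\zeta)(x).
\]
If $r=p$, then $W_i$ is an anti-action and
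\[
(\widetilde W_i^g\Theta_i\zeta)(x)=W_i^gW_i^{xg^{-1}}\zeta(xg^{-1})=(\Theta_i\rho_{g^{-1}}\zeta)(x).
\]
In both cases $\Theta_if_i$ is fixed by $\widetilde W_i$, and $\Theta_j\ol\eta$ is fixed by $\widetilde W_j$. So the function that multiplies $f$ in \eqref{e.eta} lies in $\mathcal N(\widetilde\X)$. It is bounded by $2$, and \eqref{e.sated} yields $\|\eta\|^2\le2\eps$.
\end{proof}

Precompactness now allows us to insert an arbitrary bounded weight.

\begin{corollary}\label{c.cor}
If $m$ is ergodic, $\xi$ is a corner sequence and $a\in\ell^\infty(G)$, then $a\xi$ is regular.
\end{corollary}

\begin{proof}
The function $\xi\otimes\ol\xi$ is a corner sequence of the product system $\X\times\X$. Apply Theorem \ref{t.cor} and Proposition \ref{p.pre}.
\end{proof}

\section{A Fubini Theorem for Ergodic Means}\label{s.fub}

In this section $G$ is an FC-group with identity $e$, and $m$ is an \emph{ergodic} left-invariant mean on $G$. An \textbf{iterated mean} on $G^k$ is a functional
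\[
m_{x_{\sigma(1)}}\cdots m_{x_{\sigma(k)}},
\]
where $\sigma$ is a permutation and the rightmost mean is applied first. By Lemma \ref{l.fc} it is invariant under left and right translations in each variable.

\begin{definition}
For $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,k\}$ write $x_I:=x_{i_1}\cdots x_{i_r}$, with $x_\emptyset:=e$. A \textbf{word function} on $G^k$ is a finite sum of functions
\begin{equation}\label{e.word}
(x_1,\dots,x_k)\mapsto\prod_{I\subseteq\{1,\dots,k\}}f_I(x_I),\qquad f_I\in\ell^\infty(G).
\end{equation}
\end{definition}

The word functions form a $*$-algebra. We need two further properties.

\begin{lemma}\label{l.word}
Let $F$ be a word function on $G^k$ and let $1\le i\le k$. For $s\in G$ let $F_s$ be the function of the remaining variables obtained by putting $x_i=s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $F_s$ is a word function.
\item For every iterated mean $M$ on $G^{k-1}$, the function $s\mapsto F_s\in\Ell^2(M)$ is regular.
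\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $F$ has the form \eqref{e.word}.

(a) A factor with $i\in I$ has the form $f_I(usv)$, where $u$ and $v$ are the products of the variables in $I$ before and after $x_i$. By \eqref{e.fc} it equals the finite sum $\sum_h\one_{C_{s,h}}(u)f_I(huv)$, which is a word function.

(b) Put $d:=k-1$ and $j:=i-1$, and denote the remaining variables, in their order, by $y_1,\dots,y_d$. On $\ell^\infty(G^d)$ define
\[
(T_p^g\varphi)(y):=
\begin{cases}
\varphi(\dots,y_pg,\dots)&\text{if }p\le j,\\
\varphi(\dots,g^{-1}y_p,\dots)&\text{if }p>j.
\end{cases}
\]
These commuting actions preserve $M$, so they define a $d$-system.

Consider a factor $f_I(x_I)$, and let $\varphi$ be the function obtained from it by putting $x_i=e$. There are four cases.
\begin{itemize}
\item If $i\notin I$, the factor equals $V_j^s\varphi$.
\item If $i\in I$ and $y_p$ is the last variable of $I$ before $x_i$, then $\varphi$ does not depend on $y_{p+1},\dots,y_j$. So the factor equals $V_{p-1}^s\varphi$.
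\item If $i=\min I$ and $y_p$ is the next variable of $I$, then $\varphi$ does not depend on $y_{j+1},\dots,y_{p-1}$. So the factor equals $V_p^s\varphi$.
\item If $I=\{i\}$, the factor is the scalar $f_{\{i\}}(s)$.
\end{itemize}
Thus $s\mapsto F_s$ is a corner sequence times a bounded scalar weight, and Corollary \ref{c.cor} applies.
\end{proof}

The following lemma holds for arbitrary means. It interprets the possible positions of one variable in an iterated mean as vectors in a single Hilbert space.

\begin{lemma}\label{l.gram}
Let $M=m_{w_1}\cdots m_{w_n}$ and let $\varphi(w,z)$ be a bounded function on $G^n\times G$. For $0\le p\le n$, let $\Lambda_p$ be obtained from $M$ by inserting $m_z$ after the first $p$ means. Define $\varphi_p\in\Ell^2(M)$ by
\[
\ip{\varphi_p}{\psi}=\Lambda_p\bigl(\varphi(w,z)\ol{\psi(w)}\bigr)\qquad(\psi\in\ell^\infty(G^n)).
\]
Then for $p\le q$,
\[
\ip{\varphi_p}{\varphi_q}
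=m_{w_1}\cdots m_{w_p}\,m_z\,m_{w_{p+1}}\cdots m_{w_q}\,m_{z'}\,m_{w_{q+1}}\cdots m_{w_n}\,
\varphi(w,z)\ol{\varphi(w,z')}.
\]
\end{lemma}

\begin{proof}
We may suppose that $|\varphi|\le1$. The vectors $\varphi_p$ exist, and have norm at most $1$, because $|\Lambda_p(\varphi\ol\psi)|\le M|\psi|$.

Write $w=(w',w'')$ with $w'=(w_1,\dots,w_q)$, and correspondingly $M=M'M''$. For fixed $w'$, the weak mean $m_{z'}\varphi(w',\cdot,z')\in\Ell^2(M'')$ lies in the closed convex hull of the functions $\varphi(w',\cdot,z')$. So for $\eps>0$ there is $\psi\in\ell^\infty(G^n)$ with
\begin{equation}\label{e.approx}
\|\psi(w',\cdot)-m_{z'}\varphi(w',\cdot,z')\|_{\Ell^2(M'')}\le\eps\qquad\text{for all }w'.
\end{equation}
Testing against bounded functions and applying $M'$ gives $\|\psi-\varphi_q\|\le\eps$. Hence $\ip{\varphi_p}{\varphi_q}$ is within $\eps$ of $\Lambda_p(\varphi\ol\psi)$.

For all $w'$ and $z$, again by \eqref{e.approx},
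\[
\bigl|M''\,\varphi(w,z)\ol{\psi(w)}-m_{z'}M''\,\varphi(w,z)\ol{\varphi(w,z')}\bigr|\le\eps.
\]
Now apply the remaining means of $\Lambda_p$ and let $\eps\to0$.
\end{proof}

We can now prove the Fubini theorem.

\begin{theorem}\label{t.fub}
All $k!$ iterated means of a word function on $G^k$ are equal.
\end{theorem}

\begin{proof}
It suffices to exchange two neighbouring means. By Lemma \ref{l.word}(a) we may fix the variables whose means stand further to the left. So we have to show that
\[
m_xm_zM_yF=m_zm_xM_yF,
\]
where $F$ has the form \eqref{e.word}, $x=x_i$ and $z=x_j$ with $i<j$, and $M_y$ is an iterated mean in the tuple $y$ of remaining variables. Write
\[
F=u(x,y)\,v(z,y)\,K(x,z,y),\qquad K:=\prod_{I\supseteq\{i,j\}}f_I(x_I),
\]
and put
\[
D(x,x',z,z'):=M_y\,K(x,z,y)\,\ol{K(x',z,y)}\,\ol{K(x,z',y)}\,K(x',z',y).
\]
We abbreviate $m_xm_{x'}m_zm_{z'}D$ by $[xx'zz']$, and similarly for the other orders.

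\smallskip\noindent
\emph{Step 1: A change of variables.}
For $g\in G$ we have $K(xg,g^{-1}z,y)=K(x,z,y^g)$, where $y^g$ arises from $y$ by replacing $x_n$ with $gx_ng^{-1}$ for $i<n<j$. Since $M_y$ is invariant under this substitution,
\[
D(xg,x'g,g^{-1}z,g^{-1}z')=D(x,x',z,z').
\]
Hence $D(x,hx,z,zl)=E(h,xz,l)$, where $E(h,s,l):=D(e,h,s,sl)$. Substitute $x'=hx$ and $z'=zl$, and then substitute $s=xz$ for whichever of $x$ and $z$ has its mean further to the right. By the two-sided invariance of $m$ this gives
\begin{align*}
a&:=[xx'zz']=m_hm_sm_lE, & b&:=[xzx'z']=[zxx'z']=m_sm_hm_lE,\\
d&:=[zz'xx']=m_lm_sm_hE, & c&:=[xzz'x']=[zxz'x']=m_sm_lm_hE.
\end{align*}

\smallskip\noindent
\emph{Step 2: $a=b$ and $c=d$.}
Let $\xi(s)\in\Ell^2(m_lM_y)$ be the function $(l,y)\mapsto K(s,e,y)\ol{K(s,l,y)}$. By Lemma \ref{l.word}(b), $\xi$ is regular. Since $E(h,s,l)=D(s,hs,e,l)$, we have
\[
m_lE(h,s,l)=\ip{\xi(s)}{\xi(hs)}.
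\]
By \eqref{e.norms} and right invariance, $a=\|P\xi\|^2=\|m(\xi)\|^2=b$.

Similarly, let $\eta(s)\in\Ell^2(m_hM_y)$ be the function $(h,y)\mapsto K(e,s,y)\ol{K(h,s,y)}$. Then $\eta$ is regular and $m_hE(h,s,l)=\ip{\eta(s)}{\eta(sl)}$. By Lemma \ref{l.fc}, $P$ is also the projection onto the fixed space of the right shifts. So $d=\|P\eta\|^2=\|m(\eta)\|^2=c$.

\smallskip\noindent
\emph{Step 3: $a=d$.}
Apply Lemma \ref{l.gram} with $M=m_xm_{x'}M_y$, the inserted variable $z$, and
\[
\varphi:=K(x,z,y)\ol{K(x',z,y)}.
\]
By Steps 1 and 2, the vectors $\varphi_0,\varphi_1,\varphi_2$ have the Gram matrix
\[
\begin{pmatrix}d&c&b\\c&c&b\\b&b&a\end{pmatrix}
=\begin{pmatrix}d&d&a\\d&d&a\\a&a&a\end{pmatrix}.
\]
In particular, $d-a=\|\varphi_0-\varphi_2\|^2\ge0$.

Apply the lemma again with $M=m_zm_{z'}M_y$, the inserted variable $x$, and $\psi:=K(x,z,y)\ol{K(x,z',y)}$. This gives
\[
\|\psi_0\|^2=a,\qquad\ip{\psi_0}{\psi_2}=c=d,\qquad\|\psi_2\|^2=d,
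\]
so $a-d=\|\psi_0-\psi_2\|^2\ge0$. We conclude that $a=d$, and hence $\varphi_0=\varphi_1=\varphi_2$.

\smallskip\noindent
\emph{Step 4: Conclusion.}
Put $\chi(x,z,y):=u(x,y)K(x,z,y)$. Take the inner product of $\varphi_0=\varphi_1=\varphi_2$ with $\ol{u(x,y)}u(x',y)$. This shows that the function
\[
M_y\,\chi(x,z,y)\ol{\chi(x',z,y)}
\]
has the same value under $m_zm_xm_{x'}$, under $m_xm_zm_{x'}$ and under $m_xm_{x'}m_z$. By Lemma \ref{l.gram}, with $M=m_zM_y$ and the inserted variable $x$, these three values are $\|\chi_1\|^2$, $\ip{\chi_0}{\chi_1}$ and $\|\chi_0\|^2$. Hence $\chi_0=\chi_1$, and
\[
m_xm_zM_yF=\ip{\chi_0}{\ol v}=\ip{\chi_1}{\ol v}=m_zm_xM_yF.\qedhere
\]
\end{proof}

\begin{remark}
Both hypotheses are needed already for $G=\Z$. The indicator function of $\{(x,z)\mid|x|<|z|\}$ has iterated means $1$ and $0$ for every invariant mean. And if $m$ is a (necessarily non-ergodic) invariant mean with $m(\N)=\frac12$, then the word function $\one_\N(x)\one_\N(x+z)$ has iterated means $\frac14$ and $\frac12$.
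\end{remark}

\section{Infinite Product Sets}\label{s.prod}

We now construct product sets one element at a time. The Fubini theorem allows us to enlarge the factors in any order.

\begin{proposition}\label{p.prod}
Let $m$ be an ergodic left-invariant mean on an infinite FC-group $G$. Let $A,S\subseteq G$ satisfy $m(A)>0$ and $m(S)=1$. Then there are infinite sets $B_1,B_2,\dots\subseteq S$ with $B_1\cdots B_k\subseteq A$ for all $k\in\N$.
\end{proposition}

\begin{proof}
Write $M(F)$ for the common value of the iterated means of a word function $F$. Let $\mathbf B=(B_1,\dots,B_k)$ be a tuple of finite subsets of $S$ with $B_k=\emptyset$. Let $F^{\mathbf B}$ be the indicator function of the set of all $x\in G^k$ with
\[
(B_1\cup\{x_1\})\cdots(B_n\cup\{x_n\})\subseteq A\qquad(n=1,\dots,k).
\]
This is a finite product of functions $\one_A(x_1\cdots x_n)$ in which some variables have been replaced by constants. By Lemma \ref{l.word}(a) it is a word function.

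Call $\mathbf B$ \emph{admissible} if $M(F^{\mathbf B})>0$. In that case $B_1\cdots B_n\subseteq A$ for $n\le k$. The tuple $(\emptyset)$ is admissible because $m(A)>0$. We show that an admissible tuple $\mathbf B$ can be extended in two ways.

\smallskip\noindent
\emph{Adding a factor.}
Let $\mathbf B':=(B_1,\dots,B_{k-1},\emptyset,\emptyset)$. With $y=(x_1,\dots,x_{k-1})$ we have
\[
F^{\mathbf B'}(y,x_k,x_{k+1})=F^{\mathbf B}(y,x_k)\,F^{\mathbf B}(y,x_kx_{k+1}).
\]
Taking the means in the natural order and using left invariance gives
\[
M(F^{\mathbf B'})=M_y\bigl(m_sF^{\mathbf B}(y,s)\bigr)^2\ge M(F^{\mathbf B})^2>0.
\]

\smallskip\noindent
\emph{Adding an element.}
Let $i<k$ and $b\in G$, and let $\mathbf B(b)$ arise from $\mathbf B$ by adding $b$ to $B_i$. Let $\xi(s)$ be the function obtained from $F^{\mathbf B}$ by putting $x_i=s$, viewed in the $\Ell^2$-space of an iterated mean in the other variables. Then $F^{\mathbf B(b)}=\xi(x_i)\xi(b)$. By Theorem \ref{t.fub} we may put the mean in $x_i$ leftmost, and so
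\[
m_b\,M(F^{\mathbf B(b)})=m_bm_s\ip{\xi(s)}{\xi(b)}=\|m(\xi)\|^2
\ge\ip{m(\xi)}{\one}^2=M(F^{\mathbf B})^2>0.
\]
Thus $M(F^{\mathbf B(b)})>0$ on a set of $b$ of positive mean. Since $G$ is infinite, finite sets have mean zero. So $\mathbf B(b)$ is admissible for some $b\in S\setminus B_i$.

\smallskip
Starting from $(\emptyset)$, alternately add a factor and add one new element to every factor but the last. The increasing unions are the required sets.
\end{proof}

\begin{corollary}\label{c.virt}
Let $G$ be an infinite group of any cardinality with $[G:\Delta(G)]<\infty$. If $m(A)>0$ for some left-invariant mean $m$ on $G$, then there are infinite sets $B_1,B_2,\dots\subseteq G$ with $B_1\cdots B_k\subseteq A$ for all $k\in\N$.
\end{corollary}

\begin{proof}
The subgroup $\Delta:=\Delta(G)$ is an infinite FC-group. For some $t\in G$ the set $A':=t^{-1}A\cap\Delta$ has positive mean. The normalized restriction of $m$ to $\Delta$ is a left-invariant mean on $\Delta$. Hence some ergodic mean on $\Delta$ gives positive mass to $A'$ (see Appendix \ref{s.app}). Apply Proposition \ref{p.prod} to $A'$ and replace $B_1$ by $tB_1$.
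\end{proof}

For all other countable groups there is an obstruction already with two factors.

\begin{proposition}\label{p.conv}
Let $G$ be a countable group with $[G:\Delta(G)]=\infty$. Then there is a set $A\subseteq G$ which contains a right translate of every finite subset of $G$, but no product $BC$ of two infinite sets.
\end{proposition}

\begin{proof}
Write $\Delta:=\Delta(G)$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite symmetric sets which contain $e$ and exhaust $G$. Put $A_0:=\emptyset$. Recursively choose $t_n\in G$ such that
\begin{enumerate}[label=(\arabic*)]
\item $t_n\notin F_nA_{n-1}F_n\Delta$,
\item $t_ngt_n^{-1}\notin F_nF_n$ for all $g\in F_n\setminus\Delta$,
\end{enumerate}
and put $A_n:=A_{n-1}\cup F_nt_n$. These conditions exclude finitely many cosets of $\Delta$ and finitely many cosets of centralizers of elements outside $\Delta$. All these subgroups have infinite index, so $t_n$ exists by Neumann's lemma (see Appendix \ref{s.app}). The set $A:=\bigcup_nF_nt_n$ contains a right translate of every finite set.

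By (1), each coset of $\Delta$ meets at most one of the sets $F_nt_n$. So it contains only finitely many elements of $A$.

Next let $g\in F_N\setminus\Delta$. We claim that $a\in A$ and $ag\in A$ imply $a\in A_{N-1}$. Otherwise $a\in F_nt_n$ and $ag\in F_lt_l$ with $n\ge N$. If $l=n$, then $t_ngt_n^{-1}\in F_nF_n$, contrary to (2). If $l\ne n$, then (1) fails for the larger of the two indices. This proves the claim.

Now suppose that $BC\subseteq A$ with $B$ infinite, and let $c,c'\in C$. For $g:=c^{-1}c'$, each of the infinitely many elements $a\in Bc$ satisfies $a\in A$ and $ag\in A$. By the claim, $g\in\Delta$. So for $b\in B$ the set $bC$ lies in $A\cap bc\Delta$, and $C$ is finite.
\end{proof}

Together these results give the characterization stated in the introduction.

\begin{theorem}\label{t.main}
Let $G$ be a countably infinite amenable group and let $k\ge2$. Call $A\subseteq G$ dense if it has positive upper density along some left F\o lner sequence. The following assertions are equivalent.
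\begin{enumerate}[label=\textup{(\roman*)}]
\item The FC-centre of $G$ has finite index.
\item For every dense set $A$ there are infinite sets $B_1,B_2,\dots$ with $B_1\cdots B_n\subseteq A$ for all $n\in\N$.
\item Every dense set contains a product of $k$ infinite sets.
\item Every set of density one along some left F\o lner sequence contains a product of two infinite sets.
\end{enumerate}
\end{theorem}

\begin{proof}
A dense set has positive mass for some left-invariant mean, so (i)$\Rightarrow$(ii) follows from Corollary \ref{c.virt}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

If (i) fails, let $A$ be the set from Proposition \ref{p.conv} and let $(\Phi_n)_n$ be a left F\o lner sequence. There are $s_n\in G$ with $\Phi_ns_n\subseteq A$, and $(\Phi_ns_n)_n$ is again a left F\o lner sequence. So (iv) fails.
\end{proof}

\begin{remark}\label{r.open}
\leavevmode
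\begin{enumerate}[label=(\arabic*)]
\item Taking inverses shows that the equivalence of (i), (iii) and (iv) also holds for right F\o lner sequences.
\item In a finitely generated FC-group the centre has finite index. So among finitely generated groups the conditions of Theorem \ref{t.main} single out the virtually abelian ones. In particular, they fail for the discrete Heisenberg group.
\item By \cite[Theorem 1.3]{MRR}, the set in Proposition \ref{p.conv} has density zero along every two-sided F\o lner sequence. It is therefore no obstruction to the two-sided problem. When $\Delta(G)$ has infinite index, our proofs of Lemma \ref{l.fc} and Lemma \ref{l.word}(a) are unavailable, and we do not know whether \cite[Question 8.6]{KMRR1} then has a positive answer for all $k$.
\end{enumerate}
\end{remark}

\appendix
\section{Background}\label{s.app}

Here we record the standard facts used above.

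\medskip
Let $\mathcal A$ be a commutative unital $C^*$-algebra with a state $\tau$. By the theorems of Gelfand and Riesz, $\mathcal A=\mathrm C(\Omega)$ and $\tau$ is a Radon probability measure on $\Omega$. We call $\X=(\Omega,\tau)$ the \textbf{associated probability space}. The space $\Ell^2(\tau):=\Ell^2(\X)$ is the Hausdorff completion of $\mathcal A$ under $\tau(f\ol g)$. A $\tau$-preserving automorphism of $\mathcal A$ is induced by a measure-preserving homeomorphism, so it acts on $\Ell^\infty(\X)$ and $\Ell^2(\X)$. Identities between such automorphisms remain valid there.

The $\Ell^2$-closure of a unital $*$-subalgebra of $\Ell^\infty(\X)$ is the $\Ell^2$-space of a sub-$\sigma$-algebra. The orthogonal projection onto it is a conditional expectation.

\medskip
A \textbf{mean} on $G$ is a state on $\ell^\infty(G)$, and we write $m(A):=m(\one_A)$. The \textbf{weak mean} of $\xi\in\ell^\infty(G;H)$ is defined by $\ip{m(\xi)}{y}=m_x\ip{\xi(x)}{y}$ for $y\in H$. By the Hahn--Banach theorem it lies in the closed convex hull of $\xi(G)$.

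A group is \textbf{amenable} if it has a left-invariant mean. Equivalently, it has a \textbf{left F\o lner net}, that is, a net of finite non-empty sets with $|g\Phi_\alpha\triangle\Phi_\alpha|/|\Phi_\alpha|\to0$ for all $g\in G$. For countable groups one can take a sequence. The \textbf{upper density} of $A$ along such a sequence is $\limsup_n|A\cap\Phi_n|/|\Phi_n|$. By weak$^*$ compactness it equals $m(A)$ for some left-invariant mean $m$.

\medskip
Let $m$ be left-invariant and $\xi,\eta\in\Ell^2(m;H)$. The \textbf{mean ergodic theorem} states that
\begin{equation}\label{e.met}
A_\alpha\xi:=\frac1{|\Phi_\alpha|}\sum_{h\in\Phi_\alpha}\lambda_{h^{-1}}\xi\longrightarrow P\xi\quad\text{in norm},
\end{equation}
and that
\begin{equation}\label{e.weak}
m_h\ip{\eta}{\lambda_{h^{-1}}\xi}=\ip{\eta}{P\xi}.
\end{equation}
Both statements are immediate when $\xi$ is fixed or of the form $\zeta-\lambda_g\zeta$, and such vectors span a dense subspace. For a right-invariant mean, the analogue of \eqref{e.weak} holds with $\rho_h$ in place of $\lambda_{h^{-1}}$.

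\medskip
Every extreme point $m$ of the weak$^*$ compact convex set of left-invariant means is ergodic. Indeed, a non-constant fixed vector in $\Ell^2(m)$ yields an almost invariant Borel set in $\beta G$ of measure strictly between $0$ and $1$. Conditioning on this set and on its complement decomposes $m$. By the Krein--Milman theorem, a set with positive mass for some left-invariant mean therefore has positive mass for an ergodic one.

\medskip
Finally, \textbf{Neumann's lemma} \cite{Neu} states that no group is a finite union of cosets of subgroups of infinite index.

\begin{thebibliography}{KMRR24}

\bibitem[AJS26]{AJS} E.~Ackelsberg, A.~Jamneshan and O.~Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem[Aus10]{Aus1} T.~Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 321--338.

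\bibitem[Aus16]{Aus2} T.~Austin, \emph{Non-conventional ergodic averages for several commuting actions of an amenable group}, J. Anal. Math. \textbf{130} (2016); arXiv:1309.4315.

\bibitem[Ber85]{Ber} V.~Bergelson, \emph{Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$}, J. London Math. Soc. (2) \textbf{31} (1985), 295--304.

\bibitem[CM25]{CM} D.~Charamaras and A.~Mountakis, \emph{Finding product sets in some classes of amenable groups}, Forum Math. Sigma \textbf{13} (2025); arXiv:2402.07779.

\bibitem[FH18]{FH} N.~Frantzikinakis and B.~Host, \emph{Weighted multiple ergodic averages and correlation sequences}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem[HaK25]{HK} M.~Haase and H.~Kreidler, \emph{Precompactness notions in Kaplansky--Hilbert modules and extensions with discrete spectrum}, arXiv preprint, 2025.

\bibitem[HKR25]{HKR} F.~Hern\'andez, I.~Kousek and T.~Radi\'c, \emph{On density analogs of Hindman's finite sums theorem}, preprint, 2025.

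\bibitem[HoK09]{HoK} B.~Host and B.~Kra, \emph{Uniformity seminorms on $\ell^\infty$ and applications}, J. Anal. Math. \textbf{108} (2009), 219--276.

\bibitem[KMRR24]{KMRR1} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Infinite sumsets in sets with positive density}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:2206.01786.

\bibitem[KMRR23]{KMRR2} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, arXiv:2311.06197.

\bibitem[LS26]{LS} S.~Li and Y.~Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem[MP26]{MP} A.~Martin-Pizarro and D.~Palac\'in, \emph{Infinite sumsets via model theory}, arXiv:2611.11543.

\bibitem[MRR19]{MRR} J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of a sumset conjecture of Erd\H os}, Ann. of Math. (2) \textbf{189} (2019), 605--652.

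\bibitem[Neu54]{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Pat79]{Pat} A.~L.~T.~Paterson, \emph{Amenable groups for which every topological left invariant mean is invariant}, Pacific J. Math. \textbf{84} (1979), 391--397.

\bibitem[Tao08]{Tao} T.~Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 657--688.

\end{thebibliography}

\end{document}
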